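\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\newenvironment{example}[1]{\par\medskip\refstepcounter{theorem}\noindent
{\it Example \thetheorem\ (#1).}}{\par\medskip}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\ee}{\mathsf e}

\begin{document}

\title{Boundary terms for Hamiltonian operators:\\
a criterion for the exact Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Soloviev showed that his Poisson bracket with boundary terms satisfies the
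Jacobi identity exactly if and only if its graded bivector has zero
Schouten--Nijenhuis bracket with itself. We ask when boundary terms with this
property exist. For a weighted homogeneous Hamiltonian operator possessing a
momentum, of any order and in any dimension, they exist if and only if some
evolutionary vector field rescales the standard bracket. Without homogeneity
the same linear condition decides whether the identity can be satisfied to
all orders in the grading, and the first obstruction is the only one.
Boundary terms are constructed for all Lie--Poisson operators and for
homogeneous Dubrovin--Novikov operators of all orders in one dimension. No
choice of them works for the second Korteweg--de Vries structure, for
classical $W$-algebras or for semisimple Kac--Moody brackets. The momentum
cannot be dispensed with: we exhibit an operator whose first obstruction
vanishes and whose second does not.
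\end{abstract}

\section{Introduction}

In Refs.~\cite{s1,s2} Soloviev introduced field theory Poisson brackets in
which no divergence is discarded; for a recent application see \cite{s3}. The
main theorem of \cite{s2} says that such a bracket obeys the Jacobi identity
precisely when the Schouten--Nijenhuis bracket of its graded bivector with
itself is zero. This is a test for a given choice of boundary terms. A
standard Hamiltonian operator admits infinitely many choices, and the test is
a quadratic equation for them. Solutions were found for ultralocal operators
and operators with constant coefficients \cite{s1}, and for the plane ideal
fluid \cite{s2}. For the second structure of the Korteweg--de Vries (KdV)
equation one particular choice was shown in \cite{s2} to fail.

Later work has mostly kept the defect in the Jacobi identity and studied its
structure. Dickey \cite{dickey} recalls the question whether the defect can be
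removed, and derives higher identities for it in two examples. Barnich, Fulp,
Lada and Stasheff \cite{bfls} make it a part of an sh Lie algebra. The work
closest to ours is that of Getzler \cite{getz}. He lifts Hamiltonian
operators, the second KdV structure among them, to Maurer--Cartan elements of
a differential graded Lie algebra built from Soloviev's bracket. Such a lift
solves Soloviev's equation up to a homotopy. Bering \cite{bering} has proposed
boundary brackets of another form, which we do not consider.

Our aim is to decide when the equation has an exact solution. We show that the
graded calculus is the standard calculus taken with all the measures
$e^{-t\cdot x}d^nx$ at once. It follows that boundary terms can be built from
a Liouville field, that is, a vector field which rescales the standard
bivector. Conversely, suppose that one spatial translation is generated by a
local functional. Then the first boundary term of the Hamiltonian vector field
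of this functional is a Liouville field. So the quadratic problem is
equivalent to a linear one in which no boundary terms occur
(Theorem~\ref{main}). We also show that this equivalence is false if the
assumption on translations is dropped (Theorem~\ref{sharp}).

Section 2 fixes the notation and states these two theorems. Exponential
weights are introduced in Section 3. The boundary terms are constructed in
Section 4, and the converse is proved in Section 5. Section 6 contains
applications. In Section 7 the problem for current algebras is reduced to a
finite-dimensional one, which yields the main counterexample in Section 8.
The Conclusion says what remains open.

\section{Graded bivectors and completions}

Let $\A$ be the algebra of smooth functions of finitely many variables
$\phi_A^{(K)}$ on a fixed open set of jets. Here $A$ labels finitely many
fields and $K=(k_1,\dots,k_n)$. These functions do not depend explicitly on
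$x\in\R^n$. Write $\xi_A$ for the odd symbol $\delta/\delta\phi_A$, and let
$\A^p$ be the space of homogeneous polynomials of degree $p$ in the
$\xi_A^{(K)}$ over $\A$. Total derivatives are denoted by $D_i$, $D_K$,
derivatives in odd variables act from the left, and repeated indices are
summed.

A graded $p$-vector $\sum\int\theta^{(J)}a^{\langle J\rangle}$ of \cite{s2},
where $\theta$ is the characteristic function of the domain, is the same thing
as its density $a=\sum(-D)_Ja^{\langle J\rangle}\in\A^p$. Those which can be
written with terms of grading $|J|\ge r$ only form the subspace
\[
\A^p_r=\sum_{|J|=r}D_J\A^p .
\]
For $z=\phi_A$ or $z=\xi_A$ the higher Eulerian operators are given by
\[
\sum_K t^KE^K_z(a)=\sum_K(t-D)_K\frac{\partial a}{\partial z^{(K)}} .
\]
With the signs of \cite{getz}, the graded Schouten--Nijenhuis bracket of
$a\in\A^p$ and $b\in\A^q$ is
\begin{equation}
[a,b]=\sum_{K,L}D_{K+L}\Bigl((-1)^{p-1}E^K_{\xi_A}(a)E^L_{\phi_A}(b)
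-E^K_{\phi_A}(a)E^L_{\xi_A}(b)\Bigr). \label{sn}
\end{equation}
A bivector $\psi=\frac12\psi^{KL}_{AB}\xi_A^{(K)}\xi_B^{(L)}$, with
$\psi^{KL}_{AB}=-\psi^{LK}_{BA}$, defines the bracket of densities
\begin{equation}
\{f,g\}=\sum_{P,Q}D_{P+Q}\Bigl(\psi^{KL}_{AB}\,
D_KE^P_{\phi_A}(f)\,D_LE^Q_{\phi_B}(g)\Bigr). \label{pb}
\end{equation}
By \cite[Section 7]{s2}, the left-hand side of its Jacobi identity is a
multiple of the value of $[\psi,\psi]$ on three differentials, and the
identity holds if and only if $[\psi,\psi]=0$.

We also need the standard calculus \cite{olv,dorf}, and there we allow
polynomial dependence on $x$. Put $\LL^p=\A^p[x]/\sum D_i\A^p[x]$, and from
now on let $\int a$ denote the class of $a$. The term $K=L=0$ of (\ref{sn})
makes $\LL=\bigoplus\LL^p$ a graded Lie algebra, with $\LL^p$ in degree $p-1$.
The explicit derivatives $\partial_i=\partial/\partial x^i$ are derivations of
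$\LL$, and an element killed by all of them will be called {\it invariant}.
For $p\ge1$ and $\Phi\in\LL^p$ we have
\begin{equation}
\Phi=\frac1p\int\xi_A\frac{\delta\Phi}{\delta\xi_A}, \label{can}
\end{equation}
so an invariant $\Phi$ has a density in $\A^p$. The translation
$T_i=\int D_i\phi_A\,\xi_A$ acts on densities as $D_i-\partial_i$, whence
\begin{equation}
[T_i,\Phi]=-\partial_i\Phi . \label{trans}
\end{equation}

Throughout the paper $I$ is a Hamiltonian operator in the standard sense with
coefficients in $\A$, and $\Psi=\frac12\int\xi_AI_{AB}\xi_B$. Thus
$[\Psi,\Psi]=0$, and $[\Psi,F]$ is the Hamiltonian vector field of
$F\in\LL^0$. We use the following terms.
\begin{itemize}
\item A {\it completion} of $I$ is a $\psi\in\A^2$ with $\int\psi=\Psi$ and
$[\psi,\psi]=0$. In the language of \cite{s2} it is a graded Hamiltonian
operator whose term of zero grading is $\theta I$.
\item A {\it completion of order $r$} is a $\psi\in\A^2$ with $\int\psi=\Psi$
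and $[\psi,\psi]\in\A^3_{r+1}$. The Jacobi identity then holds up to terms of
grading greater than $r$.
\item A {\it Liouville field} is a $Z\in\LL^1$ with $[Z,\Psi]=\Psi$.
\item A {\it momentum} is a functional $\int\rho$, $\rho\in\A$, such that
$[\Psi,\int\rho]=c^iT_i$ for some constant vector $c\ne0$. One direction is
enough.
\end{itemize}

Sometimes we assign {\it weights} $\Delta_A\ge0$ to the fields. Then
$\phi_A^{(K)}$, $\xi_A^{(K)}$ and $x^i$ have weights $\Delta_A+|K|$,
$-\Delta_A+|K|$ and $-1$, and both Schouten--Nijenhuis brackets preserve
weight. In this situation the open set of jets is assumed to restrict only the
variables of weight zero. An expression is said to be of weight $w$, or at
most $w$, only if it is polynomial in the other variables. We call $I$
{\it homogeneous} if $\Psi$ has a definite weight for some choice of the
$\Delta_A$.

\begin{theorem}\label{main}
Let $I$ be a Hamiltonian operator which has a momentum. The following
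conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $I$ has a completion of order $1$;
\item[\rm(b)] $I$ has completions of all orders;
\item[\rm(c)] $I$ has an invariant Liouville field.
\end{itemize}
If $I$ is homogeneous, they are also equivalent to
\begin{itemize}
\item[\rm(d)] $I$ has a completion,
\end{itemize}
and the field in {\rm(c)} can be taken of weight zero.
\end{theorem}

The dimension, the number of fields and the order of $I$ are arbitrary, and
$I$ may be degenerate. If $I$ is homogeneous with all $\Delta_A>0$, condition
(c) is a finite system of linear equations.

\begin{theorem}\label{sharp}
Without a momentum, {\rm(c)} still implies {\rm(b)}, and for homogeneous
operators it implies {\rm(d)}. However, {\rm(d)} does not imply {\rm(c)}, and
{\rm(a)} does not imply {\rm(b)}.
\end{theorem}

The proofs are finished in Sections 5 and 8.

\section{Divergences and exponential weights}

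Let $t=(t_1,\dots,t_n)$ be formal parameters, and let $O(t^r)$ stand for terms
of total degree at least $r$. Denote by $\sigma$ the substitution
$\xi_A^{(K)}\mapsto D_K(e^{t\cdot x}\xi_A)$. It is invertible and commutes
with the $D_i$. For $a\in\A^p$ put
\[
\ee(a)=\int e^{-t\cdot x}\sigma(a)\in\LL^p[[t]] .
\]

\begin{statement}\label{exp}
For $a\in\A^p$ and $b\in\A^q$,
\begin{equation}
\ee(D_ia)=t_i\ee(a),\qquad \partial_i\ee(a)=(p-1)t_i\ee(a),\qquad
\ee([a,b])=[\ee(a),\ee(b)]. \label{three}
\end{equation}
If $p\ge1$, then $\ee(a)=O(t^r)$ if and only if $a\in\A^p_r$, and $\ee(a)=0$
only if $a=0$.
\end{statement}

\begin{proof}
The first formula is an integration by parts. The second holds because
$e^{-t\cdot x}\sigma(a)$ is $e^{(p-1)t\cdot x}$ times an expression free of
$x$. By the definition of the Eulerian operators,
\[
\frac{\delta\ee(a)}{\delta\phi_A}=e^{-t\cdot x}\sum_K t^K\sigma E^K_{\phi_A}(a),
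\qquad
\frac{\delta\ee(a)}{\delta\xi_A}=\sum_K t^K\sigma E^K_{\xi_A}(a).
\]
Insert these into the standard bracket and replace $t^{K+L}$ by $D_{K+L}$
according to the first formula. The result is the image of (\ref{sn}).

If $a\in\A^p_r$, then $\ee(a)=O(t^r)$ by the first formula. Conversely, if
$\ee(a)=O(t^r)$, the expression for $\delta\ee(a)/\delta\xi_A$ gives
$E^K_{\xi_A}(a)=0$ for $|K|<r$. Euler's identity
$pa=\sum_KD_K\bigl(\xi_AE^K_{\xi_A}(a)\bigr)$ then shows that $a\in\A^p_r$,
and that $a=0$ if this happens for every $r$.
\end{proof}

\begin{theorem}\label{family}
The operator $I$ has a completion of order $r$ if and only if there is a
series $\Psi_t=\Psi+O(t)$ in $\LL^2[[t]]$ which satisfies
\begin{equation}
[\Psi_t,\Psi_t]=0,\qquad \partial_i\Psi_t=t_i\Psi_t \label{fam}
\end{equation}
up to $O(t^{r+1})$. A density $\psi\in\A^2$ of $\Psi$ is a completion if and
only if $[\ee(\psi),\ee(\psi)]=0$.
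\end{theorem}

\begin{proof}
In view of Statement~\ref{exp}, we need only show that a solution of the
second equation up to $O(t^{r+1})$ has the form $\ee(\psi)+O(t^{r+1})$. Let
$\Phi=\sum t^J\Phi_J$ be such a solution, and suppose that $\Phi=O(t^s)$ with
$s\le r$. Then $\partial_i\Phi=O(t^{s+1})$, so the $\Phi_J$ with $|J|=s$ are
invariant. Let $a_J\in\A^2$ be their densities (\ref{can}). The difference
$\Phi-\ee\bigl(\sum_{|J|=s}D_Ja_J\bigr)$ is again a solution, and it is
$O(t^{s+1})$. Starting from $\Phi=\Psi_t$ and $s=0$, we arrive at
\begin{equation}
\psi=\sum_{|J|\le r}D_Ja_J , \label{recon}
\end{equation}
which is the required density.
\end{proof}

\section{Liouville fields and boundary terms}

No momentum is needed in this section. The idea is to apply the flow of a
Liouville field for the position-dependent time $t\cdot x$.

\begin{theorem}\label{exist}
Let $Z$ be a Liouville field of $I$, and assume that $Z$ is invariant or that
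$n=1$. Then $I$ has completions of all orders. If, moreover, $Z$ has weight at
most $0$ and $\Psi$ has weight at most $w$, then $I$ has a completion, and its
boundary terms have grading $|J|\le w+2\max_A\Delta_A$.
\end{theorem}

\begin{proof}
Adjoin the derivations $\partial_i$ to the Lie algebra $\LL[[t]]$. Consider
data $\Gamma_i\in\LL^1[[t]]$, $\Phi\in\LL^2[[t]]$ such that
\begin{equation}
[\partial_i+\Gamma_i,\partial_j+\Gamma_j]=0,\quad
[\partial_i+\Gamma_i,\Phi]=t_i\Phi,\quad [\Phi,\Phi]=0,\quad
\Phi=\Psi+O(t). \label{data}
\end{equation}
One solution is $\Gamma_i=t_iZ$, $\Phi=\Psi$. The assumption that $Z$ is
invariant or $n=1$ ensures the first equation.

Suppose that $\Gamma_i=O(t^s)$, $s\ge1$, and let $\gamma_i$ be its part of
degree $s$. The first equation gives $\partial_i\gamma_j=\partial_j\gamma_i$.
An element of $\LL^1$ is determined by its characteristic, which is polynomial
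in $x$. Applying the Poincar\'e lemma to the characteristics, we get
\[
\gamma_i=\partial_iY,\qquad Y=\int_0^1x^i\gamma_i(\tau x)\,d\tau ,
\]
where only the explicit $x$ is rescaled. The automorphism
$\exp(\mathrm{ad}\,Y)$ carries our data to a new solution of (\ref{data}). It
replaces $\Gamma_i$ by $\Gamma_i-\partial_iY+O(t^{s+1})=O(t^{s+1})$ and
changes $\Phi$ by $O(t^s)$. Hence the iteration converges as a formal series.
In the limit $\Gamma_i=0$, and $\Phi$ becomes an exact solution $\Psi_t$ of
(\ref{fam}). Theorem~\ref{family} gives the first assertion.

For the second, give each $t_i$ weight $1$. By induction, at every step
$\Gamma_i$, $Y$ and $\Phi$ have weights at most $1$, $0$ and $w$ respectively.
The map $\ee$ preserves weight. So the densities $a_J$ constructed from
$\Psi_t$ in (\ref{recon}) have weight at most $w-|J|$. But every monomial in
$\A^2$ has weight at least $-2\max\Delta_A$, and therefore $a_J=0$ for
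$|J|>w+2\max\Delta_A$. The finite sum $\psi=\sum D_Ja_J$ satisfies
$\ee(\psi)=\Psi_t$ exactly, and it is a completion by Theorem~\ref{family}.
\end{proof}

\section{Momentum and proof of the criterion}

A Hamiltonian vector field acts trivially on Poisson cohomology. This familiar
fact underlies the use of the Virasoro element in Ref.~\cite{bdsk}. Here we
apply it to a translation.

\begin{theorem}\label{conv}
If $I$ has a momentum and a completion of order $1$, then it has an invariant
Liouville field.
\end{theorem}

\begin{proof}
Let $\psi$ be the completion, $\Psi_t=\ee(\psi)$, and let $\int\rho$ be the
momentum. Expand
\[
X=[\Psi_t,\ee(\rho)]=c^iT_i+t_jZ^j+O(t^2).
\]
Since $X=\ee([\psi,\rho])$ and $[\psi,\rho]\in\A^1$, the second formula of
(\ref{three}) shows that the $Z^j$ are invariant. The graded Jacobi identity
in $\LL$ gives
\[
[\Psi_t,X]=\tfrac12\bigl[[\Psi_t,\Psi_t],\ee(\rho)\bigr]=O(t^2).
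\]
On the other hand, (\ref{trans}) and (\ref{three}) give
\[
[X,\Psi_t]=-c^i\partial_i\Psi_t+t_j[Z^j,\Psi]+O(t^2)
=t_j\bigl([Z^j,\Psi]-c^j\Psi\bigr)+O(t^2).
\]
Hence $[Z^j,\Psi]=c^j\Psi$. For any $j$ with $c^j\ne0$ the field $Z^j/c^j$ is
the required one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) are trivial,
(a)$\Rightarrow$(c) is Theorem~\ref{conv}, and (c)$\Rightarrow$(b) follows
from Theorem~\ref{exist}.

Let $I$ be homogeneous and let $Z=\int Z_A\xi_A$ be an invariant Liouville
field. Expand the $Z_A$ in Taylor series in the variables of positive weight.
Each homogeneous part of such a series is polynomial in these variables. The
equation $[Z,\Psi]=\Psi$ is linear in $Z$ and respects weight, so the part of
$Z$ of weight zero satisfies it as well. Theorem~\ref{exist} now gives (d).
\end{proof}

The momentum was used only for (a)$\Rightarrow$(c), so the first sentence of
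Theorem~\ref{sharp} has also been proved.

\section{Examples}

\begin{example}{Lie--Poisson operators}
Take all $\Delta_A=0$. Suppose that the coefficients of $I$ are polynomial in
the derivatives and homogeneous of degree $k$ under $\phi\mapsto s\phi$. Then
$[\int\phi_A\xi_A,\Psi]=(k-2)\Psi$. By Theorem~\ref{exist}, $I$ has a
completion whenever $k\ne2$.

The case $k=1$ is that of Lie--Poisson operators, in any dimension and of any
order, and it contains the fluid of \cite[Example 8.2]{s2}. Here the
completion is explicit. Integrate by parts until
$\psi=\phi_Ac_A(\xi,\xi)$ has no derivatives on the fields. Then $\ee(\psi)$
arises from $\Psi$ by the substitution $\phi\mapsto e^{-t\cdot x}\phi$,
$\xi\mapsto e^{t\cdot x}\xi$, which preserves the standard bracket. So $\psi$
is a completion.
\end{example}

\begin{example}{brackets which are not scale invariant}
Let $\Psi$ be of weight $w\ne-n$. The dilatation
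\[
N=\int\sum_A(x^iD_i\phi_A+\Delta_A\phi_A)\,\xi_A
\]
has weight zero and acts on $\xi_A$ as $x^iD_i+n-\Delta_A$. It therefore acts
on a homogeneous density of $\Psi$ as $x^iD_i+w+2n$, and
$[N,\Psi]=(w+n)\Psi$.

For $n=1$, Theorem~\ref{exist} provides a completion with no further
assumption. Taking $\Delta_A=0$, we see that {\it in one dimension every
homogeneous Dubrovin--Novikov operator {\rm\cite{dn}} has a completion},
whatever its order and whether or not it is degenerate.

For $n>1$ a completion exists if every $T_i$ is generated by a momentum
$\int\rho_i$. Indeed, $N-[\Psi,\int x^i\rho_i]$ is then invariant and acts on
$\Psi$ as $N$ does.
\end{example}

\begin{example}{the second KdV structure}
We show that
\[
I=D^3+\tfrac23uD+\tfrac13u'
\]
{\it has no completion, even of order $1$, on any open set of jets}. For
$\psi_0=\frac12\xi\xi'''+\frac13u\xi\xi'$ formula (\ref{sn}) gives
$[\psi_0,\psi_0]=\frac13D(\xi\xi'\xi'')$, as in \cite[Example 8.1]{s2}. The
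expression $\xi\xi'\xi''$ is the Godbillon--Vey cocycle. Every other density
of $\Psi$ is $\psi_0+D\beta$ with $\beta\in\A^2$. If it is a completion of
order $1$, then by Statement~\ref{exp}
\begin{equation}
\tfrac13\xi\xi'\xi''+2Q\beta=D\gamma,\qquad \gamma\in\A^3 . \label{kdv}
\end{equation}
Here $Q$ is the odd derivation commuting with $D$ which represents
$[\Psi,\,\cdot\,]$, so that $Qu=-I\xi$ and $Q\xi=-\frac13\xi\xi'$.

Factor out the ideal generated by all $D^k(I\xi)$. It is stable under $Q$,
because $Q^2=0$. The quotient is the exterior algebra over $\A$ on
$\xi,\xi',\xi''$, with $\xi'''=-\frac23u\xi'-\frac13u'\xi$. There $Q$ is
$\A$-linear, and
\[
Q\xi'=-\tfrac13\xi\xi'',\qquad
Q\xi''=-\tfrac13\bigl(\xi'\xi''-\tfrac23u\xi\xi'\bigr).
\]
Hence $Q$ kills $\xi\xi'$, $\xi\xi''$ and $\xi'\xi''$, and so $Q\beta=0$.
Also $D(\xi\xi'\xi'')=0$, and $\gamma=b\,\xi\xi'\xi''$ for some $b\in\A$.
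Equation (\ref{kdv}) becomes $Db=\frac13$. This is impossible. If $u^{(k)}$ is
the highest variable on which $b$ depends, then $Db$ depends on $u^{(k+1)}$,
and if there is no such variable, then $Db=0$.
\end{example}

\begin{example}{$W$-algebras}
Let $n=1$, let all $\Delta_A>0$, and let $\Psi$ have the remaining weight
$w=-1$. We use the $\lambda$-bracket $\{a_\lambda b\}=e^{-\lambda x}X(b)$,
where $X$ is the Hamiltonian vector field of $\int e^{\lambda x}a$; see
\cite{bark}. Suppose that there is an $L$ of weight $2$ such that
\[
\{L_\lambda L\}=(D+2\lambda)L+c\lambda^3,\qquad
\{L_\lambda a\}=(D+\Delta\lambda)a+O(\lambda^2)
\]
for all $a$ of weight $\Delta$, the term $O(\lambda^2)$ being absent for
$\Delta=1$. We claim that {\it for $c\ne0$ there is no completion of order
$1$}.

Since $\int L$ is a momentum, such a completion would give an invariant
Liouville field $Z$ of weight zero. In terms of the $\lambda$-bracket,
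\[
Z\{a_\lambda b\}-\{Za_\lambda b\}-\{a_\lambda Zb\}=\{a_\lambda b\}.
\]
Put $a=b=L$ and $M=ZL+L$. Then
\[
\{M_\lambda L\}+\{L_\lambda M\}=(D+2\lambda)M+c\lambda^3 .
\]
As $M$ has weight $2$, we have
$\{L_\lambda M\}=(D+2\lambda)M+\lambda^2j+\lambda^3k$, where $j$ has weight
$1$ and $k$ is a constant. By skew-symmetry,
$\{M_\lambda L\}=(D+2\lambda)M-(D+\lambda)^2j+\lambda^3k$. Therefore
\[
(D+2\lambda)(M-Dj)=(c-2k)\lambda^3 ,
\]
so $M=Dj$ and $c=2k$. But $\{L_\lambda Dj\}=(D+\lambda)^2j$ has no cubic term.
Thus $k=0$ and $c=0$, which proves the claim.

The classical affine $W$-algebra of a simple Lie algebra and a nonzero
nilpotent element satisfies these assumptions \cite[Proposition 6.1]{dskv}.
Its central charge is $c=-(h|h)/4\ne0$, where $h$ is the semisimple element of
the corresponding $\sll$-triple. So none of these brackets can be completed.
\end{example}

\section{Current algebras}

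Let $\g$ be a finite-dimensional Lie algebra with a nondegenerate invariant
symmetric form $(\,|\,)$ and a skew derivation $S$. Take $n=1$ and let $\phi$
and $\xi$ have values in $\g^*$ and $\g$, all jets being allowed. The bivector
\begin{equation}
\Psi=\frac12\int\Bigl(\langle\phi,[\xi,\xi]_\g\rangle+(\xi|D\xi-S\xi)\Bigr)
\label{km}
\end{equation}
is Poisson \cite{dn}. It need not have a momentum.

\begin{theorem}\label{cur}
Let $R=\R[t]/(t^{r+1})$. The bivector {\rm(\ref{km})} has a completion of
order $r$ if and only if $\g$, $(\,|\,)$, $S$ are the reductions modulo $t$ of
a Lie algebra $\g_t$ which is free over $R$, an invariant symmetric
$R$-bilinear form $(\,|\,)_t$ and an $R$-linear derivation $S_t$ such that
\begin{equation}
(S_ta|b)_t+(a|S_tb)_t=t\,(a|b)_t . \label{conf}
\end{equation}
\end{theorem}

\begin{proof}
Given such data, identify $\g_t$ with $\g\otimes R$ as a module, put
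$\eta=e^{tx}\xi$, and let
\begin{equation}
\Psi_t=\frac12\int e^{-tx}\Bigl(\langle\phi,[\eta,\eta]_t\rangle
+(\eta|D\eta-S_t\eta)_t\Bigr). \label{kmt}
\end{equation}
In the conjugate variables $e^{-tx}\phi$, $\eta$ the first term is the
Lie--Poisson bivector of the algebra of $\g_t$-valued functions. The operator
$D-S_t$ is a derivation of this algebra. By (\ref{conf}) it is skew for the
invariant form $\int e^{-tx}(a|b)_t$, so the second term is a 2-cocycle. Thus
$\Psi_t$ satisfies (\ref{fam}) over $R$, and Theorem~\ref{family} applies.

Conversely, let $\Psi_t$ satisfy (\ref{fam}) over $R$. We take for $\g_t$ its
isotropy algebra at $\phi=0$. For smooth functions $a,b$ on the line with
values in $\g\otimes R$, expand the bracket of two linear functionals:
\[
\Bigl\{\int\langle\phi,a\rangle,\int\langle\phi,b\rangle\Bigr\}
=\int\langle a,Hb\rangle+\int\langle\phi,[a,b]_t\rangle+O(\phi^2).
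\]
Here $H$ is a skew-adjoint differential operator and $[\ ,\ ]_t$ is a skew
bidifferential operator. By the second equation in (\ref{fam}), their
coefficients are constants times $e^{tx}$. At $t=0$ they reduce to
$H_0=D-S$ (we identify $\g^*$ with $\g$) and to $[\ ,\ ]_\g$.

Let $\g_t=\ker H$. If $G$ is a right inverse of $H_0$ on smooth functions,
then $H=H_0\bigl(1+G(H-H_0)\bigr)$, and the second factor is invertible
because $t$ is nilpotent. So $\g_t$ is free over $R$, and its reduction is
$\ker H_0=\{e^{xS}a:a\in\g\}\cong\g$.

At order zero in $\phi$ the Jacobi identity reads
\begin{equation}
\int\langle[a,b]_t,Hc\rangle+\mbox{cyclic permutations}=0. \label{coc}
\end{equation}
By locality it holds whenever the three supports have compact intersection.
Taking $a,b\in\g_t$ and $c$ of compact support, we get $[a,b]_t\in\g_t$. At
order one in $\phi$ the identity expresses the cyclic sum of $[[a,b]_t,c]_t$
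through terms each of which contains $Ha$, $Hb$, $Hc$ or one of their
derivatives. Hence $\g_t$ is a Lie algebra.

For $b\in\g_t$ let $b^+$ be any smooth function equal to $0$ near $-\infty$
and to $b$ near $+\infty$, and let $b^-=b-b^+$. Define
\[
(a|b)_t=\int\langle a,Hb^+\rangle .
\]
This does not depend on the choice of $b^+$, because $Ha=0$, and at $t=0$ it
is the given form. Writing $a=a^++a^-$ and integrating by parts in the term
with $a^-$, we find the symmetric expression
$(a|b)_t=\int\langle a^+,Hb^+\rangle+\int\langle b^+,Ha^+\rangle$. Next apply
(\ref{coc}) to $a$, $b^+$, $c^-$, where $a,b,c\in\g_t$ and the transition
region of $b^+$ lies to the left of that of $c^-$. The result is
$([a,b]_t|c)_t=([c,a]_t|b)_t$, so the form is invariant.

Finally, the form of the coefficients shows that $D$ preserves $\g_t$ and that
\[
D[a,b]_t=[Da,b]_t+[a,Db]_t+t[a,b]_t .
\]
From $\int D\langle a,Hb^+\rangle=0$ we get
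$(Da|b)_t+(a|Db)_t=-t(a|b)_t$. Therefore $S_t=D+t$ is a derivation satisfying
(\ref{conf}), and it reduces to $S$.
\end{proof}

\begin{example}{Kac--Moody brackets}
Let $S=0$. For $r=1$ the theorem requires $S_t=tS_1$, where $S_1$ is a
derivation of $\g$ with $(S_1a|b)+(a|S_1b)=(a|b)$. If $S_1$ exists, we may
leave the algebra and the form undeformed. Then (\ref{kmt}) is Poisson to all
orders and equals $\ee(\psi)$ for
\[
\psi=\tfrac12\langle\phi,[\xi,\xi]_\g\rangle+\tfrac12(\xi|D\xi)
-\tfrac12D(\xi|S_1\xi).
\]
Writing $S_1$ as $\frac12$ plus a skew operator, one sees that $S_1$ exists
exactly when the Cartan cocycle $([a,b]_\g|c)$ is a coboundary. So {\it a
completion exists if and only if the Cartan class in $H^3(\g)$ vanishes}.

For semisimple $\g$ all derivations are inner, hence skew, and there is no
completion. For $\g=\mathfrak h\ltimes\mathfrak h^*$ with its natural form,
$S_1$ is the projection onto $\mathfrak h^*$. Without the last term of $\psi$
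one would get $[\psi,\psi]=\frac16D([\xi,\xi]_\g|\xi)$, which is nonzero for
nonabelian $\mathfrak h$. Thus the antisymmetrization used in the examples of
\cite{s2} can fail for an operator which does have a completion.
\end{example}

\section{Operators without momentum}

It remains to give the two counterexamples for Theorem~\ref{sharp}.

\begin{example}{a completion without a Liouville field}
The ultralocal density $\psi=\phi_1\phi_2\xi_1\xi_2$ satisfies
$[\psi,\psi]=0$. Put $\Delta_1=\Delta_2=1$. The part of weight zero of an
invariant Liouville field would be a linear vector field $Z$ on the plane with
$Z(\phi_1\phi_2)-\phi_1\phi_2\,\mathrm{div}Z=\phi_1\phi_2$. But the
coefficient of $\phi_1\phi_2$ on the left is zero. So (d) does not imply (c).
\end{example}

The second example is of type (\ref{km}) with $\g=\sll\otimes C$, where $C$ is
the Milnor algebra of a singularity which is not quasi-homogeneous. Such
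singularities are a classical source of nontrivial de Rham classes
\cite{reif}. For the Cartan cocycle of current algebras see \cite{nw,corn}.

Let $\OO=\R[[y,z]]$, with maximal ideal $\n$, and let $\varepsilon_{i,j}(h)$
be the coefficient of $y^iz^j$ in $h$. Put
\[
g_1=y^6-y^4z^5,\qquad g_2=z^6-y^5z^4,\qquad \JJ=(g_1,g_2),\qquad C=\OO/\JJ,
\]
\[
\tau=\varepsilon_{5,5}+\varepsilon_{7,0}+\varepsilon_{0,7},\qquad
v=y^4z^4(y\partial_y-z\partial_z).
\]
Every monomial of degree $6k+5$ is divisible by some $y^{6i}z^{6(k-i)}$. By
Nakayama's lemma,
\begin{equation}
\n^{11}\subset\JJ,\qquad \n^{17}\subset\JJ^2,\qquad \n^{23}\subset\JJ^3,
\label{pow}
\end{equation}
and the $36$ monomials $y^iz^j$, $i,j\le5$, span $C$. A check on monomial
multiples of $g_1$ and $g_2$ gives $\tau(\JJ)=0$. For two of the $36$
monomials, $\tau(hh')$ is zero if their degrees add up to more than $10$. If
the degrees add up to $10$, it is nonzero just when $hh'=y^5z^5$. So these
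monomials form a basis, and the form $\tau(hh')$ is nondegenerate on $C$.

Since $v(y^iz^j)=(i-j)y^{i+4}z^{j+4}$, we have $\tau\circ v=0$. Hence $v$
preserves $\JJ$, which is the radical of $\tau(hh')$ in $\OO$. With $\kappa$
the Killing form of $\sll$, we take
\begin{equation}
\g=\sll\otimes C,\qquad (X\otimes h|X'\otimes h')=\kappa(X,X')\tau(hh'),\qquad
S=1\otimes v . \label{ex}
\end{equation}

\begin{statement}\label{frob}
Let $R=\R[t]/(t^{r+1})$. For the data {\rm(\ref{ex})}, a completion of order
$r$ exists if and only if $C$, $\tau$, $v$ are the reductions of a commutative
associative unital algebra $C_t$, free over $R$, an $R$-linear functional
$\tau_t$ and a derivation $v_t$ with $\tau_t\circ v_t=t\tau_t$.
\end{statement}

\begin{proof}
Sufficiency follows from Theorem~\ref{cur} with $\g_t=\sll\otimes C_t$.

Conversely, let $\g_t$ be as in that theorem. By Levi's theorem,
$\sll\otimes1$ lifts to a real subalgebra of $\g_t$. Under it $\g_t$ is a sum
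of adjoint modules, because each $t^k\g_t/t^{k+1}\g_t$ is. So
$\g_t=\sll\otimes C_t$, where $C_t$ is a direct summand of a free $R$-module
and hence is free. By equivariance,
$[X\otimes a,X'\otimes b]=[X,X']\otimes ab$ for a commutative unital product.
The Jacobi identity for the standard basis of $\sll$ gives $(ab)c=(ac)b$, so
the product is associative. The invariant form must then be
$\kappa(X,X')\tau_t(ab)$. Finally, replace $S_t$ by its $\sll$-invariant
component. This is still a derivation which reduces to $S$ and satisfies
(\ref{conf}), since these conditions are equivariant and affine. It has the
form $1\otimes v_t$, and (\ref{conf}) becomes $\tau_t\circ v_t=t\tau_t$.
\end{proof}

\begin{theorem}
The first-order operator in $108$ fields defined by {\rm(\ref{km})} and
{\rm(\ref{ex})} has a completion of order $1$ and has none of order $2$.
\end{theorem}

\begin{proof}
For $\tau_t=\tau+t\tau_1+t^2\tau_2$ and $v_t=v+tv_1+t^2v_2$ acting on $\OO$,
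the terms of orders $1$ and $2$ of $\tau_t\circ v_t=t\tau_t$ are
\begin{align}
\tau(v_1h)+\tau_1(vh)&=\tau(h), \label{o1}\\
\tau(v_2h)+\tau_1(v_1h)+\tau_2(vh)&=\tau_1(h). \label{o2}
\end{align}

{\it Order $1$.} Evaluation on monomials shows that (\ref{o1}) is solved by
\[
v_1=\tfrac2{35}\,y\partial_y+\tfrac17\,z\partial_z,\qquad
\tau_1=\tfrac3{35}(\varepsilon_{11,4}+\varepsilon_{6,6}).
\]
No monomial of $g_1^2$ or $g_2^2$ divides $y^{11}z^4$ or $y^6z^6$, and
$g_1g_2=y^6z^6-y^{11}z^4-y^4z^{11}+y^9z^9$. Hence $\tau_1(\JJ^2)=0$. The
functionals $h\mapsto\tau_1(hg_i)$ therefore descend to $C$, and by
nondegeneracy they equal $-\tau(hg_i')$ for some $g_i'\in\OO$. Put
\[
C_t=\OO[t]/(t^2,\ g_1+tg_1',\ g_2+tg_2').
\]
The functional $\tau_t=\tau+t\tau_1$ descends to $C_t$. Our $36$ monomials
span $C_t$ over $\R[t]/(t^2)$, and their Gram matrix for $\tau_t(hh')$ is
invertible. So $C_t$ is free, and its defining ideal is the radical of this
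form. By (\ref{o1}), $v+tv_1$ preserves the radical. Statement~\ref{frob}
gives a completion of order $1$.

{\it Order $2$.} Suppose that $C_t$, $\tau_t$, $v_t$ exist over
$R=\R[t]/(t^3)$. Lifting $y$ and $z$ gives a surjection
$\OO\otimes R\to C_t$. Pull $\tau_t$ back and lift $v_t$ to a vector field
reducing to $v$, so that (\ref{o1}) and (\ref{o2}) hold. The image of $\JJ$
lies in $tC_t$, whence $\tau_1(\JJ^2)=0$ and $\tau_2(\JJ^3)=0$. Write
$v_1=Y\partial_y+W\partial_z$.

For $h\in\n^9$ we have $vh\in\n^{17}$, and (\ref{o1}) reduces to
$\tau(v_1h)=\tau(h)$. The choices $h=y^6z^5$, $y^5z^6$ give $Y(0)=W(0)=0$. The
choices $h=y^6z^4$, $y^4z^6$ show that the linear part of $v_1$ is diagonal,
say $\alpha y\partial_y+\beta z\partial_z$. The choice $h=y^5z^5$ gives
$\alpha+\beta=\frac15$.

Put $\mu=7\tau_1(y^{11}z^4)$ and $\nu=-7\tau_1(y^4z^{11})$. Equation
(\ref{o1}) for $h=y^7$, $z^7$ gives $\mu=1-7\alpha$ and $\nu=1-7\beta$, so
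\begin{equation}
\mu+\nu=\tfrac35 . \label{sum}
\end{equation}
For $h=y^7z$, $yz^7$ it gives $\tau_1(y^{11}z^5)=\tau_1(y^5z^{11})=0$. Every
other monomial of degree $16$ is divisible by $y^{12}$, $y^6z^6$ or $z^{12}$,
and so lies in $\JJ^2+\n^{17}=\JJ^2$. Hence $\tau_1(\n^{16})=0$.

Now take $h=y^{11}z^4$ in (\ref{o2}). Since $v_2h\in\n^{14}$ and
$vh\in\n^{23}$, the first and third terms vanish by (\ref{pow}). Also
$v_1h\equiv(11\alpha+4\beta)h$ modulo $\n^{16}$. Therefore
\[
0=(11\alpha+4\beta-1)\mu=(\tfrac45-\mu)\mu .
\]
In the same way $h=y^4z^{11}$ gives $(\frac45-\nu)\nu=0$. So
$\mu+\nu\in\{0,\frac45,\frac85\}$, which contradicts (\ref{sum}).
\end{proof}

Thus (a) does not imply (b), and Theorem~\ref{sharp} is proved.

\section{Conclusion}

For a homogeneous Hamiltonian operator with a momentum, the boundary terms in
the bracket (\ref{pb}) can be chosen so that the Jacobi identity holds exactly
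if and only if the standard bivector has an invariant Liouville field. The
failure found in \cite{s2} for the second KdV structure is thus a property of
the operator itself, shared by all classical $W$-algebras and semisimple
Kac--Moody brackets. These negative results concern brackets of the form
(\ref{pb}) with coefficients independent of $x$.

Two questions are not settled here. For an inhomogeneous operator with a
momentum, the criterion decides solvability to all orders, but we have proved
that the series of boundary terms terminates only under the weight condition
of Theorem~\ref{exist}. For operators without a momentum higher obstructions
do occur, and we have described them completely only for the current algebras
of Section 7.

\end{document}
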